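\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\epsilon}
\newcommand{\Lam}{\Lambda}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title{Sharp light cones for long-ranged Bose-Hubbard Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Bose-Hubbard Hamiltonians in $d$ dimensions whose hopping and density interactions decay like $|x-y|^{-\al}$, and prove two thermodynamically stable Lieb-Robinson bounds. (i) For initial states of bounded density and every $\al>2d$, the light cone is $R\sim t^{\max\{d,1/(\al-2d)\}}$, up to an arbitrarily small loss in the exponent. The bound allows time dependence and arbitrary on-site interactions, and in this class the exponent is optimal. For $d=1$ and $\al>3$ the cone is strictly linear. (ii) For initial states with a particle-free shell around a fixed region, a ballistic bound holds if and only if $\al>3d/2+1$, and we find the optimal error exponent. This sharpens a theorem of Lemm, Rubiliani and Zhang.
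\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the speed at which information travels through a lattice gas of bosons at positive density, when both the hopping and the interaction have power-law tails. On a finite set $\Lam\subset\Z^d$, we consider
\begin{equation}\label{H}
H=\sum_{x\ne y}J_{xy}a_x^*a_y+\frac12\sum_{x\ne y}V_{xy}n_xn_y+\sum_xW_x(n_x),\qquad |J_{xy}|,\,|V_{xy}|\le C_0|x-y|^{-\al}.
\end{equation}
A Lieb-Robinson bound (LRB) \cite{LR} says that an observable evolved for time $t$ stays, up to a small error, within a distance $R(t)$ of its original support. It is \emph{thermodynamically stable} if the error depends neither on $\Lam$ nor on the total particle number. Two features of \eqref{H} work against such a bound, and each is well understood on its own.
\begin{enumerate}[label=(\alph*)]
\item The terms are \emph{long-ranged}. Spin systems have a polynomial light cone precisely when $\al>2d$, and its exponent is $\max\{1,1/(\al-2d)\}$ \cite{CL,KS,Tran1,Tran2}.
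\item The terms are \emph{unbounded}. For finite range and initial states of bounded density, Kuwahara, Vu and Saito \cite{KVS} proved $R\sim t^d$ up to logarithms, and showed that time-dependent Hamiltonians attain this. Elgart and Lemm \cite{EL} gave a shorter proof of the bound. Yin and Lucas \cite{YL} obtained linear cones for finite range in other settings.
\end{enumerate}
When both features are present, two problems have been left open.
\begin{itemize}
\item \emph{Problem 1: The light cone at bounded density.} Rubiliani, Shang and Kuwahara \cite{RSK} recently proved a polynomial cone for $\al>2d$. For the interaction $n_xn_y$, its exponent is
\[1+(d+1)\max\{1,1/(\al-2d)\}.\]
This equals $d+2$ rather than $d$ for large $\al$. They found the optimal exponent for interactions $(n_xn_y)^{p/2}$ with integer $p\ge4$ and $\al\le2d+1$, and asked for it in the remaining cases.
\item \emph{Problem 2: The ballistic threshold for a particle-free shell.} Building on \cite{FLS,LRSZ}, Lemm, Rubiliani and Zhang \cite[Thms.~2.2--2.3]{LRZ} proved the first thermodynamically stable LRB for long-range bosons. They assume $\al>3d+1$ and an initially empty shell of width $2\xi$ around the observable. For $t<\xi/v$ their error is $Ct\xi^{-\lfloor\al-3d-1\rfloor}$, which tends to zero at $t\sim\xi$ when $\al\ge3d+3$. The correct threshold and rate were not known.
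\end{itemize}

We solve both problems for the class \eqref{H}. Informally, the results are as follows.
\begin{itemize}
\item \textbf{Optimal light cone at bounded density.} Let $\al>2d$. Without any particle-free region, the error at distance $R\ge t^{d+\eps}$ is at most $C(1+t)R^{2d-\al+\eps}$. The exponent of the light cone is therefore
\[\max\{d,\,1/(\al-2d)\}.\]
Time-dependent Hamiltonians of the form \eqref{H} attain it for every $d$ and every $\al>2d$.
\item \textbf{Sharp ballistic bound for a particle-free shell.} For the initial states of \cite{LRZ} and observables supported in $X$, the error is at most
\[Ct\,|X|^{1/2}\xi^{3d/2-\al}\qquad(t\le\xi/v).\]
For fixed $X$, this is small at $t\sim\xi$ when $\al>3d/2+1$. A free, time-independent Hamiltonian attains the rate.
\end{itemize}
We also obtain a strictly linear cone for $d=1$ and $\al>3$. For quartic on-site interactions of bounded strength, we lower the exponent $d$ when $d\ge4$, and when $d=3$ and $\al>9$.

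The main tool is a \emph{half-space estimate}. For $d\ge2$, it says that $N$ bosons in a box of side $L$ cannot carry a signal across the box at a speed greater than $CN/L$, however they are distributed. That only the average occupation along the way should matter is an insight of \cite{KVS}. We prove it in the long-range case by running the one-dimensional expansion of Chen and Lucas \cite{CL} in one coordinate direction, with two new ingredients. First, an exponential particle weight follows the front of the expansion, so that each boson is paid for only once. Second, density interactions are removed by an interaction picture that is restarted at a rate depending on their range. Moving particle weights go back to the ASTLO method \cite{FLS}, and exponential ones appear in \cite{FLSZ}. The interaction picture without restarts is used in \cite{KVS,LW,RSK}, and a finite-range bosonic path expansion is developed in \cite{EL}. To pass from boxes to large distances, we use a circuit decomposition in the spirit of \cite{HHKL} and add the longer bonds scale by scale, as in \cite{KS,Tran1}.

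\medskip
\textbf{Organization of the paper.} Section \ref{secSetup} states the results. Section \ref{secWeights} collects estimates on weighted particle numbers. Section \ref{secMain} proves the bounds at bounded density assuming the half-space estimate, which is proved in Section \ref{secHalf}. Section \ref{secShell} treats the particle-free shell and Section \ref{secOpt} proves optimality. The Appendix contains the proofs of the basic lemmas.

\section{Setup and Main Results}\label{secSetup}

Let $\Lam\subset\Z^d$ be finite. We work on the bosonic Fock space $\cF=\bigotimes_{x\in\Lam}\ell^2(\mathbb N_0)$, with $n_x=a_x^*a_x$ and $N_S=\sum_{x\in S}n_x$. An operator is \emph{localized} in $S$ if it acts only on the tensor factors in $S$. We write $\cB_S$ for the bounded, number-conserving operators localized in $S$. The sectors of fixed particle number are finite dimensional, and all computations with unbounded operators are done sector by sector.

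\subsection{Power-law decay assumption}
We call $H(t)$ \emph{admissible} if it satisfies \eqref{H} at every time, with $J(t)$ Hermitian, $V(t)$ real symmetric, and $W_x(t,\cdot)$ arbitrary real functions. We take the coefficients to be step functions of $t$. The theorems extend to piecewise continuous coefficients by approximation. The Hamiltonians of \cite{LRZ} are admissible and satisfy in addition
\begin{equation}\label{Q}
W_x(t,n)=J_{xx}(t)\,n+\tfrac12V_{xx}(t)\,n(n-1),\qquad |V_{xx}(t)|\le C_0.
\end{equation}
We assume \eqref{Q} only where we say so. Set
\[\kappa:=\sup_{t,x}\sum_y|J_{xy}(t)|\,|x-y|.\]

The \emph{bond term} of $\{x,y\}$ is $J_{xy}a_x^*a_y+J_{yx}a_y^*a_x+V_{xy}n_xn_y$, and its \emph{length} is $|x-y|$. The \emph{range} of $H$ is the largest length of a nonzero bond term. Let $H_S$ be the sum of the terms localized in $S$. With $U$ and $U_S$ the propagators of $H$ and $H_S$, put
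\[\al_t(A):=U(t,0)^*AU(t,0),\qquad \al^S_t(A):=U_S(t,0)^*AU_S(t,0).\]
Admissibility is preserved by deleting terms and by $H(s)\mapsto-H(t-s)$. Hence the inverse of a propagator is a propagator, and it suffices to consider $t\ge0$.

\medskip
\textbf{Notation.} For nonempty $X$, let $d_X$ be the Euclidean distance to $X$, and let $X_r:=\{x\in\Lam:d_X(x)\le r\}$ and $X_r^c:=\Lam\setminus X_r$. For a unit vector $\psi_0$ we write $\br{O}_0:=\br{\psi_0,O\psi_0}$. We say that $\psi_0$ has \emph{bounded density of order $p$} if
\begin{equation}\label{D}
\br{n_x^p}_0\le\lambda^p\qquad(x\in\Lam).
\end{equation}
Constants never depend on $\Lam$, $X$, the functions $W_x$, or the total particle number.

\subsection{Main result 1: the light cone at bounded density}

\begin{theorem}[Main result 1, light-cone approximation]\label{thmCone}
Let $\al>2d$ and $\eps\in(0,1)$. Put $\zeta:=d$, or, if \eqref{Q} holds,
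\[\zeta:=\min\Big\{d,\ 1+\frac d2+\frac{3d}{2\al}\Big\}.\]
There exist $p=p(\al,d,\eps)$ and $C=C(\al,d,C_0,\eps,\lambda)$ such that, for every admissible $H$, every $\psi_0$ satisfying \eqref{D}, every $A\in\cB_X$ and all $R\ge(1+t+\diam X)^{\zeta+\eps}$,
\begin{equation}\label{cone}
\norm{(\al_t(A)-\al_t^{X_R}(A))\psi_0}\le C\norm A\,(1+t)\,R^{2d-\al+\eps}.
\end{equation}
\end{theorem}

In one dimension and for $\al>3$, the shape of the cone has no loss.

\begin{theorem}[Linear light cone in one dimension]\label{thmLin}
Let $d=1$, $\al>3$ and $\eps\in(0,1)$. There exist $v,C\ge1$, depending only on $\al,C_0,\eps$, with the following property. If \eqref{D} holds for some $p\ge1$, then for every admissible $H$, all $A\in\cB_X$, $K\ge1$ and $R\ge\max\{1,\diam X,vK^2t\}$,
\begin{equation}\label{lin}
\norm{(\al_t(A)-\al_t^{X_R}(A))\psi_0}\le C\norm A\Big(K^2(1+t)R^{2-\al+\eps}+(C\lambda/K)^{p/2}\Big).
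\end{equation}
\end{theorem}

For states with at most $\lambda$ particles per site, such as Mott states, one can fix $K>C\lambda$ and let $p\to\infty$. This removes the last term. Both theorems are proved in Sections \ref{secMain}--\ref{secHalf}.

\subsection{Main result 2: particle-free shells}

\begin{theorem}[Main result 2, ballistic light-cone approximation]\label{thmShell}
Let $\al>\max\{d+1,3d/2\}$, let $H$ be admissible, and let $\xi\ge\max\{1,\diam X\}$. Assume the following.
\begin{itemize}
\item \emph{Density bound:} \eqref{D} holds with $p=2$.
\item \emph{Particle-free shell:}
\begin{equation}\label{shell}
n_x\psi_0=0\qquad(0<d_X(x)<2\xi).
\end{equation}
\end{itemize}
Then for every $v>2\kappa$ there is $C=C(\al,d,C_0,\kappa,v,\lambda)$ such that, for all $A\in\cB_X$, $B\in\cB_{X_\xi^c}$ and $0\le t\le\xi/v$,
\begin{equation}\label{ball}
|\br{B(\al_t(A)-\al_t^{X_\xi}(A))}_0|\le C\norm A\norm B\,t\,|X|^{1/2}\xi^{3d/2-\al}.
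\end{equation}
\end{theorem}

The proof is in Section \ref{secShell}. The hypotheses follow from those of \cite[Thm.~2.2]{LRZ}. The decay exponent $\lfloor\al-3d-1\rfloor$ found there becomes $\al-3d/2$ for fixed $X$, and at least $\al-2d$ for every $X$.

\subsection{Lieb-Robinson bounds and optimality}

\begin{corollary}[Lieb-Robinson bounds]\label{corLR}
In Theorems \ref{thmCone} and \ref{thmLin}, let $B$ be bounded and localized in $X_R^c$. Then $|\br{[\al_t(A),B]}_0|$ is at most $2\norm B$ times the right side of \eqref{cone} or \eqref{lin}, respectively. In Theorem \ref{thmShell}, it is at most twice the right side of \eqref{ball}.
\end{corollary}
\begin{proof}
Let $E(A)$ be the difference between the full and the localized evolution. The latter commutes with $B$, so $\br{[\al_t(A),B]}_0=\overline{\br{B^*E(A^*)}_0}-\br{BE(A)}_0$.
\end{proof}

\begin{theorem}[Optimality]\label{thmOpt}
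Let $X=\{0\}$. In each case below and for every large integer $R$, there are $\Lam$, an admissible $H$, a state $\psi_0$, a time $t$, and operators $A\in\cB_X$, $B\in\cB_{X_R^c}$ of norm one with the stated properties. The state satisfies \eqref{D} for every $p$, and $C_0$, $\lambda=\lambda(p)$, $C$, $c>0$ do not depend on $R$.
\begin{enumerate}[label=(\roman*)]
\item Let $\gamma>0$ and $\gamma\ge\al-2d$. Then $W=0$, $t\le CR^\gamma$ and $|\br{[\al_t(A),B]}_0|\ge1/2$.
\item The hopping is nearest-neighbor, $V=0$, the $W_x$ are quadratic polynomials, $t\le CR^{1/d}$ and $|\br{[\al_t(A),B]}_0|\ge1/2$.
\item Let $\al>d+1$, $v\ge1$ and $\xi=R$. Then $H$ is time-independent and does not depend on $v$, $V=W=0$, \eqref{shell} holds, $t\le\xi/v$, and
\[|\br{[\al_t(A),B]}_0|\ge c\min\{1,\xi^{3d/2+1-\al}\}.\]
\end{enumerate}
\end{theorem}

Parts (i) and (ii) adapt the protocols of \cite{Tran2} and \cite{KVS} to the class \eqref{H}; see also \cite{RSK}. Part (iii) is new.

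\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item By parts (i) and (ii), $\max\{d,1/(\al-2d)\}$ is the exact light-cone exponent of the admissible class for all $\al>2d$. For $\al\le2d$ there is no polynomial cone.
\item By part (iii), the error for a particle-free shell does not tend to zero at ballistic times if $\al\le3d/2+1$. Above this threshold, the power of $\xi$ in \eqref{ball} cannot be improved.
\item The protocols in (i) and (ii) are time-dependent, and (ii) uses large on-site couplings. Within the smaller class \eqref{Q}, our exponent is optimal if $d=1$ or $1/(\al-2d)\ge\zeta$. We do not determine the optimal exponent for that class in the remaining range, or for time-independent Hamiltonians at bounded density. We do not treat the higher-order long-range interactions of \cite{RSK}.
\end{enumerate}
\end{remark}

\section{Weighted Particle Numbers}\label{secWeights}

For a function $f$ on $\Lam$, let $N_f:=\sum_xf(x)n_x$. A \emph{dressed hopping operator} has the form $T=\sum_{x,y}a_x^*k_{xy}a_y$, where each $k_{xy}$ is a bounded function of the occupation numbers. The following lemmas are proved in the Appendix.

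\begin{lemma}\label{lemHop}
If $\sum_y\norm{k_{xy}}\le f(x)$ and $\sum_x\norm{k_{xy}}\le g(y)$, then
$\norm{T\phi}\le\norm{(N_f+\norm f_\infty)^{1/2}N_g^{1/2}\phi}$.
\end{lemma}

\begin{lemma}\label{lemMono}
Let $U$ be generated by a dressed hopping operator plus a real function of the occupation numbers, both piecewise continuous in time. Assume $k_{yx}=k_{xy}^*$ and $\norm{k_{xy}}\le k_0|x-y|^{-\al}$. If $G_s:\Lam\to[0,1]$ satisfies
\[\partial_sG_s(x)+2k_0\sum_{y\ne x}|x-y|^{-\al}|G_s(x)-G_s(y)|\le0,\]
then $\norm{e^{N_{G_t}}U(t,s)e^{-N_{G_s}}}\le1$ for $s\le t$.
\end{lemma}

\begin{lemma}[Particle transport]\label{lemTrans}
Let $\al>d+1$, $d<\sigma\le\al$, $\ell\ge1$, and let $Z\subset\Z^d$ have diameter at most $\ell$. Put $w:=(1+d_Z/\ell)^{-\sigma}$. If $U$ is an admissible propagator over a time at most $T_0\ell$, then
\[\norm{e^{cN_w}Ue^{-N_w}}\le1,\qquad\norm{(1+N_w)^kU(1+N_w)^{-k}}\le C_k\quad(k>0).\]
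The constants $c>0$ and $C_k$ depend only on $\al,d,C_0,\sigma,T_0$, and $C_k$ also on $k$.
\end{lemma}

The last lemma is a variant of the transport bounds in \cite{LRZ,EL}. The use of a weight with unbounded support to close the differential inequality is as in \cite{EL}.

\section{Proof of Theorems \ref{thmCone} and \ref{thmLin} Assuming the Half-Space Estimate}\label{secMain}

We first state the estimates for Hamiltonians of limited range. We then restrict to a subspace of low density and remove the longest bonds. For $d=1$ this completes the proof. For $d\ge2$, an induction on the range follows.

\subsection{Main estimates for limited range}

\begin{proposition}[Half-space estimate]\label{propHalf}
Let $\al>2d$ and $\delta\in(0,1)$. There exist $c,L_0>0$, depending only on $\al,d,C_0,\delta$, such that the following holds for $L\ge L_0$ and $N\ge L^d$. Let $H$ be admissible on a finite set $Z\subset\{x_1\le L\}$, with range at most $L^{1-\delta}$. Let $U$ be its propagator over a time
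\begin{equation}\label{tauCond}
\tau\le\begin{cases}cL^2/N,&d\ge2,\\ cL^3N^{-2}\min\{1,L^{\al-3-\delta}\},&d=1,\end{cases}
\end{equation}
and let $P:=\one(N_Z\le N)$. Then for every number-conserving $O$ localized in $Z\cap\{x_1\le0\}$, there is a number-conserving $O'$ localized in $Z\cap\{x_1\le L/2\}$ such that
\[\norm{(UOU^*-O')P}\le e^{-L^{\delta/2}}\norm{OP}.\]
The coordinate $x_1$ may be replaced by $\pm x_j-a$ for any $j$ and any $a\in\mathbb R$.
\end{proposition}

The next lemma is needed only for $\zeta<d$. It is a version of the $\sqrt N$ velocity bound of Wang and Hazzard \cite{WH}. The lemma after it is the standard LRB. Both are proved in the Appendix.

\begin{lemma}\label{lemWH}
Let $\al>d$, and let $H$ be admissible on $Z$ with range at most $r$ and satisfy \eqref{Q}. Let $N\ge1$, $P:=\one(N_Z\le N)$, and let $U$ be the propagator over a time at most $N^{-1/2}$. If $O$ is self-adjoint, number-conserving and localized in $S\subset Z$, and $x\in Z$ satisfies $d_S(x)>mr$, then
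\[\norm{[a_x,UOU^*]P}+\norm{[n_x,UOU^*]P}\le4N\frac{C^m}{m!}\norm{OP}.\]
\end{lemma}

\begin{lemma}\label{lemLR}
Let $Y$ be the propagator of $\sum_{j=1}^nk_j(s)$ over a time $\tau$. Here the $k_j(s)\in\cB_{Z_j}$ are self-adjoint step functions of norm at most $g$, $\diam Z_j\le D$, and each $Z_j$ meets at most $\Delta$ of the sets $Z_i$. Then for $O\in\cB_S$ and $m\ge1$ there is $O'\in\cB_{S_{mD}}$ with $\norm{O'}\le\norm O$ and
\[\norm{Y^*OY-O'}\le2ng\tau(2g\tau\Delta)^m\norm O.\]
\end{lemma}

\subsection{Preliminaries}
Assume $\norm A=1$ and $0\in X$. In Theorem \ref{thmLin} we may assume $\eps\le\al-3$. Put
\[\delta:=\frac{\eps}{10(\al+d)(d+1)}.\]
For Theorem \ref{thmCone}, let $\ell:=R^{1/(\zeta+\eps)}$ and $K:=R^\delta$. For Theorem \ref{thmLin}, let $\ell:=R$ and keep the given $K$. In both cases $\max\{t,\diam X,R^{1/(d+1)}\}\le\ell\le R$. The left sides of \eqref{cone} and \eqref{lin} are at most $2$. We may therefore assume that $R$ is large, that $K\le R^\al$, and that
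\begin{equation}\label{wlog}
tR^{2d-\al+\eps}\le1.
\end{equation}
A quantity is \emph{negligible} if it is at most $C_kR^{-k}$ for every $k$. These constants are uniform in the Hamiltonians, times and regions that occur.

Define
\[\cN_{z,r}:=\sum_x(1+|x-z|/r)^{-\al}n_x,\qquad \cM:=\max\Big\{R^{-d}\cN_{0,R},\ \max_{z\in\Z^d,\,|z|\le3R}\ell^{-d}\cN_{z,\ell}\Big\},\]
and let $\Pi_{K'}:=\one(\cM\le K')$. For $K'\ge1$ we have the following facts.
\begin{enumerate}[label=(P\arabic*)]
\item If $S\subset X_{2R}$ has diameter at most $r$ and $r\ge\ell$, then $N_S\le Cr^d\cM$. To see this, cover $S$ by $C(r/\ell)^d$ balls of radius $\ell$.
\item Moving one particle changes $\cM$ by at most $1$. Also, $A\Pi_{K'}=\Pi_{2^\al K'}A\Pi_{K'}$. Indeed, $A$ only rearranges particles within $X$, where each weight varies by at most a factor $2^\al$.
\item There is $C_*\ge1$ such that every admissible propagator $U$ over a time at most $\ell$ satisfies
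\[\norm{(1+\cM)^2(1-\Pi_{C_*K'})U\Pi_{K'}}\le CR^de^{-K'\ell^d}.\]
Indeed, by Lemma \ref{lemTrans}, each of the $O(R^d)$ operators $r^{-d}\cN_{z,r}$ in $\cM$ contributes at most $\sup_{u>C_*K'}(1+u)^2e^{(K'-cu)r^d}$. Take $C_*\ge4/c$.
\end{enumerate}
We shall prove
\begin{equation}\label{goal}
\norm{(\al_t(A)-\al_t^{X_R}(A))\Pi_K}\le CK^2(1+t)R^{2d-\al+3\al\delta}.
\end{equation}
This implies both theorems. By Minkowski's inequality, $\br{(r^{-d}\cN_{z,r})^p}_0\le(C\lambda)^p$. Markov's inequality then gives $\norm{(1-\Pi_K)\psi_0}^2\le CR^d(C\lambda/K)^p$. Choosing $p\ge(d+2\al)/\delta$ yields \eqref{cone}. If $\ell=R$, then $\cM\le CR^{-d}\cN_{0,R}$, so the factor $CR^d$ can be omitted. This yields \eqref{lin}.

\subsection{Removing the longest bonds}
Let $R^{1-3\delta}\le\rho\le R^{1-2\delta}$. Obtain $H^\flat$ from $H$ by deleting the bond terms of length greater than $\rho$ that have an end in $X_R$. Put
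\[A_s:=U^\flat_{X_R}(t,s)^*AU^\flat_{X_R}(t,s).\]

\begin{lemma}\label{lemRed}
Suppose that for every $s\in[0,t]$ and every bond term $b$ of $H^\flat$ joining $X_R$ to $X_R^c$, there is a number-conserving $A'$, localized in $X_R$ away from the sites of $b$, such that $\norm{(A_s-A')\Pi_{C_*K+1}}$ is negligible. Then \eqref{goal} holds.
\end{lemma}
\begin{proof}
Let $w(x)=(1+|x|/R)^{-\al}$. Every deleted bond satisfies $|x-y|^{-\al}\le C\rho^{-\al}w(x)w(y)$. Since $\sum_xw(x)\le CR^d$, Lemma \ref{lemHop} gives
\[\norm{(H-H^\flat)\phi}\le C\rho^{-\al}R^{2d}\norm{(1+\cM)^2\phi}.\]
Write $U=U(t,0)$ and $U^\flat=U^\flat(t,0)$. By Duhamel's formula and (P3), $\norm{(U-U^\flat)\Pi_{K'}}\le CK'^2t\rho^{-\al}R^{2d}$. The same holds for the inverse propagators. Now
\[U^*AU-U^{\flat*}AU^\flat=U^*A(U-U^\flat)+(U^*-U^{\flat*})AU^\flat.\]
By (P2) and (P3), replacing $H$ by $H^\flat$ therefore costs at most the right side of \eqref{goal}. The same is true for $H_{X_R}$ and $H^\flat_{X_R}$.

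It remains to estimate
\[U^{\flat*}AU^\flat-A_0=i\sum_b\int_0^tU^\flat(s,0)^*[b(s),A_s]U^\flat(s,0)\,ds,\]
where $b$ runs over the $O(R^{2d})$ bonds in the statement. The operators $b$, $A_s$ and $A'$ commute with $N_{X_{2R}}$. Moreover, $\norm{b\phi}\le C\norm{N_{X_{2R}}^2\phi}$ and $N_{X_{2R}}\le CR^d\cM$. Hence $[b,A_s]\Pi_{C_*K}=[b,A_s-A']\Pi_{C_*K}$ is negligible by (P2). Finally, $[b,A_s](1-\Pi_{C_*K})U^\flat(s,0)\Pi_K$ is negligible by (P3).
\end{proof}

\subsection{Completing the proof for $d=1$}
Take $\rho=R^{1-2\delta}$. A bond leaving $X_R$ on the right lies in $\{x-\max X>R/2\}$. Apply Proposition \ref{propHalf} with the coordinate $x-\max X$, with $Z=X_R$, $L=R$, $O=A$, and with $N=CKR$ chosen by (P1). Argue in the same way on the left. This verifies the hypothesis of Lemma \ref{lemRed}, provided that
\[t\le cK^{-2}R\min\{1,R^{\al-3-\delta}\}.\]
In Theorem \ref{thmLin}, this holds for large $v$ because $\delta\le\al-3$. In Theorem \ref{thmCone}, it follows from $K=R^\delta$, $t\le R^{1/(1+\eps)}$ and \eqref{wlog}.\qed

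\subsection{Key estimate for $d\ge2$}
For the rest of this section, Hamiltonians and unitaries are number-conserving and localized in $X_R$, neighborhoods are taken in $X_R$, and time intervals lie in $[0,t]$. Write $O\approx O'$ if $\norm{(O-O')\Pi_{CK}}$ is negligible for every fixed $C$.

For large $R$, the range of $\Pi_{CK}$ lies in the invariant subspace $\cF':=\{N_{X_R}\le R^{d+1}\}$. On $\cF'$, every sum of bond terms has norm at most $R^C$. For operators with such a bound, the relation $\approx$ is preserved by sums of $R^C$ terms and by multiplication on the left. By (P2) and (P3), it is also preserved by multiplication on the right by a propagator, by $A$, or by an operator that moves at most one particle. Let $O$ be of one of the last two types, $U$ a propagator and $Y$ a unitary. Then
\begin{equation}\label{conj}
U\approx Y\quad\Longrightarrow\quad U^*OU-Y^*OY=Y^*(Y-U)U^*OU+Y^*O(U-Y)\approx0.
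\end{equation}

A unitary $Y$ \emph{has spread $r$} if, for all $S$ and all $O\in\cB_S$ with $\norm O\le1$, there is $O'\in\cB_{S_r}$ with $\norm{O'}\le1$ and $\norm{Y^*OY-O'}$ negligible. Spreads add in products of at most $R^C$ factors. A propagator $U$ is \emph{$r$-local} if $U\approx Y$ for some $Y$ of spread $r$. We have
\[U_n\cdots U_1-Y_n\cdots Y_1=\sum_jY_n\cdots Y_{j+1}(U_j-Y_j)U_{j-1}\cdots U_1.\]
For consecutive time intervals, $U_{j-1}\cdots U_1$ is a single propagator. This gives the following rule.
\begin{enumerate}
\item[(C)] Let $\tau\ge R^{-C}$. If a Hamiltonian has $r$-local propagators over all intervals of length at most $\tau$, then its propagator over an interval of length $s$ is $r(1+s/\tau)$-local.
\end{enumerate}

Put $\rho_0:=\ell$ if $\zeta=d$, and $\rho_0:=\ell^{3d/(2\al)}$ if $\zeta<d$. Set
\[\rho_k:=\rho_0R^{k\delta},\qquad v_*:=R^{(\al+d+5)\delta}\max\{\ell^{\zeta-1},R^{2d+1-\al}\}.\]
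Obtain $H^{(k)}$ from $H_{X_R}$ by deleting the bond terms of length greater than $\rho_k$.

\begin{proposition}\label{propScale}
If $\rho_{k+1}\le R$, then the propagator of $H^{(k)}$ over any interval of length $s$ is $C_k(\log R)^k(\rho_{k+1}+v_*s)$-local.
\end{proposition}

We prove this by induction on $k$. There are at most $1/\delta$ steps.

\subsection{Proof of Proposition \ref{propScale}: Base case}
Put $L:=\rho_1$ and $N:=R^{(d+2)\delta}\ell^d$. By (C), it suffices to prove $CL$-locality over an interval of length $\tau\le L/v_*$. We shift this interval to $[0,\tau]$. The definition of $v_*$ gives
\begin{equation}\label{baseTau}
\tau\le R^{-\delta}L^2/N\quad(\zeta=d),\qquad\tau\le N^{-1/2}\quad(\zeta<d).
\end{equation}

Step 1. Tile space by cubes $Q$ of side $L$ with centers $z\in L\Z^d$. Assign each bond of $H^{(0)}$ to a cube containing one of its ends, and let $h_Q$ be the sum of the bond terms assigned to $Q$. It is localized in $\{|x-z|_\infty\le L\}$. Put
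\[Q^+:=X_R\cap\{|x-z|_\infty\le2L\}.\]
List the cubes meeting $X_R$ as $Q_1,\dots,Q_n$, so that cubes with the same value of $z/L$ modulo $5$ are consecutive. Within each of these $5^d$ groups, the sets $Q^+$ are disjoint.

Let $H_j$ be the sum of the on-site terms and $h_{Q_1},\dots,h_{Q_j}$, and let $U_j$ be its propagator. For fixed $j$, write $Q=Q_j$. Let $\hat U'$ and $\hat U$ be the propagators of $(H_j)_{Q^+}$ and $(H_{j-1})_{Q^+}$, and put $Y_j(s):=\hat U'(s,0)\hat U(0,s)$. We claim that
\begin{equation}\label{oneCube}
U_j(\tau,0)\approx Y_j(\tau)U_{j-1}(\tau,0).
\end{equation}
Given this, $U_n\approx Y_n\cdots Y_1U_0$. Here $U_0$ is a product of on-site unitaries and $Y_j\in\cB_{Q_j^+}$. The product thus has spread $5^d\cdot4\sqrt d\,L$, as required.

Step 2. Since $H_j-(H_j)_{Q^+}=H_{j-1}-(H_{j-1})_{Q^+}$, we have
\[i\partial_s(Y_jU_{j-1})=H_jY_jU_{j-1}+\sum_b[Y_j,b]U_{j-1},\]
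where $b$ runs over the bond terms of $H_{j-1}(s)$ joining $Q^+$ to its complement. By Duhamel's formula, \eqref{oneCube} follows once $[Y_j(s),b]\approx0$.

Let $P$ be the projection onto $\cF'\cap\{N_{Q^+}\le N\}$, and let $\hat b:=PbP$. Then $[Y_j,b]\approx[Y_j,\hat b]$ by (P1). The unitary $Y(u):=\hat U'(s,u)\hat U(u,s)$ satisfies $Y(0)=Y_j(s)$, $Y(s)=1$ and
\[\partial_uY(u)=iY(u)h^u,\qquad h^u:=\hat U(s,u)h_Q(u)\hat U(s,u)^*.\]
Differentiating $Y(u)\hat bY(u)^*$ gives
\[\norm{[Y_j(s),\hat b]}\le\int_0^s\norm{P[h^u,b]P}\,du.\]

Step 3. Both sites of $b$ lie in a half-space $\{\pm(x_i-z_i)>3L/2\}$. If $\zeta=d$, we apply Proposition \ref{propHalf} to $Z=Q^+$ and $O=h_Q(u)$, with the coordinate $\pm(x_i-z_i)-L$. This is allowed by \eqref{baseTau} and $\rho_0=LR^{-\delta}\le L^{1-\delta}$. It shows that on the range of $P$, the operator $h^u$ is negligibly close to one that commutes with $b$.

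If $\zeta<d$, let $x$ be the site of $b$ in $Q^+$. Lemma \ref{lemWH} with $r=\rho_0$ and $m=\lfloor R^\delta/2\rfloor$ shows that $[a_x,h^u]P$, $P[a_x^*,h^u]$ and $[n_x,h^u]P$ are negligible. In both cases $P[h^u,b]P$ is negligible. This proves \eqref{oneCube}.

\subsection{Proof of Proposition \ref{propScale}: Induction step}
Assume the result for $k-1$, and put $r:=\rho_k$. By (C), it suffices to prove $C(\log R)^kr$-locality over an interval $[0,\tau]$ with $\tau\le r/v_*$.

Let $U(s)$ and $U'(s)$ be the propagators of $H^{(k-1)}$ and $H^{(k)}$ over $[0,s]$. By the induction hypothesis, $U(s)\approx\tilde U(s)$, where $\tilde U(s)$ has spread $r':=C(\log R)^{k-1}r$. The map $s\mapsto U(s)$ is norm continuous on $\cF'$. We may therefore take $\tilde U$ to be a step function.

Group the bonds by cubes of side $r$ to write $H^{(k)}-H^{(k-1)}=\sum_Qh_Q$. Each $h_Q$ is localized in the $r$-neighborhood $Q^+$ of $Q$, and its coefficients are at most $C_0R^{\al\delta}r^{-\al}$. Put
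\[\hat h_Q:=h_Q\,\one\big(N_{Q^+}\le R^{2\delta}\max\{r,\ell\}^d\big).\]
This operator is self-adjoint, and $\hat h_Q\approx h_Q$ by (P1). Lemma \ref{lemHop} gives
\begin{equation}\label{small}
\tau\norm{\hat h_Q}\le CR^{(\al+4)\delta}\,r^{1-\al}\max\{r,\ell\}^{2d}/v_*\le CR^{-\delta}.
\end{equation}
For $r\ge\ell$, the last step uses $r^{2d+1-\al}\le\max\{1,R^{2d+1-\al}\}$. The case $r<\ell$ occurs only for $\zeta<d$, and then $r^{1-\al}\ell^{2d}\le\rho_0^{1-\al}\ell^{2d}=\ell^{\zeta-1}$.

By \eqref{conj} and the definition of spread, there are step functions $k_Q(s)$ localized in $(Q^+)_{r'}$ with
\[U(s)^*h_Q(s)U(s)\approx k_Q(s),\qquad\norm{k_Q(s)}\le\norm{\hat h_Q(s)}.\]
Taking real parts, we may assume that they are self-adjoint. Let $\tilde Y$ be the propagator of $\sum_Qk_Q$. Apply Lemma \ref{lemLR} with $D=Cr'$, $\Delta=C(r'/r)^d$ and $m=\lceil\log R\rceil$. By \eqref{small}, $2g\tau\Delta\le R^{-\delta/2}$. Thus $\tilde Y(\tau,0)$ has spread $Cr'\log R$.

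The unitary $Y(s):=U(s)^*U'(s)$ is a product of two propagators and is generated by $\sum_QU^*h_QU$. Therefore
\[Y(\tau)-\tilde Y(\tau,0)=-i\sum_Q\int_0^\tau\tilde Y(\tau,s)\big(U(s)^*h_Q(s)U(s)-k_Q(s)\big)Y(s)\,ds\approx0.\]
Hence $U'(\tau)=U(\tau)Y(\tau)\approx\tilde U(\tau)Y(\tau)\approx\tilde U(\tau)\tilde Y(\tau,0)$. The last unitary has spread $C(\log R)^kr$.\qed

\subsection{Completing the proof for $d\ge2$}
Let $k$ be maximal with $\rho_k\le R^{1-2\delta}$, and take $\rho=\rho_k$. Then $H^{(k)}=H^\flat_{X_R}$ and $\rho_{k+1}\le R^{1-\delta}$. From $t\le\ell$ and \eqref{wlog},
\[v_*t\le R^{(\al+d+5)\delta}\max\{R^{\zeta/(\zeta+\eps)},R^{1-\eps}\}\le R^{1-\delta}.\]
By Proposition \ref{propScale}, $U^\flat_{X_R}(t,s)$ is $(R/2)$-local. By \eqref{conj}, $A_s\approx A'$ for some $A'\in\cB_{X_{R/2}}$. The bonds in Lemma \ref{lemRed} lie outside $X_{R/2}$, so \eqref{goal} follows.\qed

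\section{Proof of the Half-Space Estimate (Proposition \ref{propHalf})}\label{secHalf}

We work on $Z$ and on the time interval $[0,\tau]$. Let $r_q:=2^q$ for $0\le q\le q_*$, where $q_*$ is minimal with $r_{q_*}\ge L^{1-\delta}$. A bond has \emph{scale} $q$ if its length lies in $(r_q/2,r_q]$. Put
\[\eta:=\min\Big\{\frac\delta4,\frac{\al-2d}5\Big\},\qquad c_0:=\frac{1-2^{-\eta}}{20},\qquad m_q:=\lfloor c_0Lr_q^{-1-\eta}\rfloor,\qquad\beta_q:=\frac{m_q}N.\]
For large $L$,
\begin{equation}\label{mq}
\sum_q5r_qm_q\le\frac L4,\qquad\sum_q\beta_q\le1,\qquad m_q\ge\frac{c_0}2Lr_q^{-1-\eta}\ge\frac{c_0}8L^{3\delta/4}.
\end{equation}
Let $\Xi:=1$ for $d=1$ and $\Xi:=2(q_*+1)$ for $d\ge2$. We use a frame moving at speed $v_0:=C_1\Xi$, where the constant $C_1$ is fixed in Section \ref{secFront}. By \eqref{tauCond}, $\tau\le cL$ for $d=1$ and $\tau\le c$ for $d\ge2$. So $v_0\tau\le L/4$ if $c$ is small and $L$ is large.

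\subsection{The restarted interaction picture}
Let $V_q$ be the sum of the density interactions of scale $q$. For $d\ge2$, put
\[\theta_q:=\tau/m_q,\qquad\Theta_q(s):=\int_{\theta_q\lfloor s/\theta_q\rfloor}^sV_q(u)\,du.\]
For $d=1$, put $\theta_q:=1$ and $\Theta_q:=0$. Define
\[\Theta_{\le q}(s):=\sum_x\int_0^sW_x(u,n_x)\,du+\sum_{q'\le q}\Theta_{q'}(s),\qquad\Theta:=\Theta_{\le q_*},\qquad\tilde U(s):=e^{i\Theta(s)}U(s,0).\]
Let $T$ be the hopping part of $H$. Between the jumps of $\Theta$, the generator of $\tilde U$ is $e^{i\Theta}Te^{-i\Theta}$, plus $\sum_qV_q$ if $d=1$.

For $d\ge2$, at each of the times $s=\theta_q,2\theta_q,\dots,m_q\theta_q$, the unitary $\tilde U$ is multiplied by $e^{-i\Theta_q(s-)}$. We call this a \emph{kick} of scale $q$. It is a product of commuting two-site unitaries, each a function of the occupation numbers. So it enlarges supports by at most $r_q$. Since $e^{i\Theta(\tau)}$ is a product of on-site unitaries, it suffices to prove the proposition for $\tilde U(\tau)$.

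For a configuration $\mathbf n$, let $\mathbf e_x$ denote one extra particle at $x$, and put
\[E^q_{xy}(\mathbf n):=\exp\big(i\Theta_{\le q}(\mathbf n+\mathbf e_x)-i\Theta_{\le q}(\mathbf n+\mathbf e_y)\big).\]
This depends only on the sites within distance $r_q$ of $\{x,y\}$. For a bond of scale $q_0$,
\[e^{i\Theta}a_x^*a_ye^{-i\Theta}=\sum_{q\ge q_0}a_x^*c^q_{xy}a_y,\qquad c^{q_0}_{xy}:=E^{q_0}_{xy},\qquad c^q_{xy}:=E^q_{xy}-E^{q-1}_{xy}\quad(q>q_0).\]
Define the \emph{block} $h_{q,i}(s)$ as the sum of the terms $J_{xy}a_x^*c_{xy}^qa_y$ with
\[ir_q<\min\{x_1,y_1\}-v_0s\le(i+1)r_q.\]
For $d=1$, we add the terms of $V_q$ that satisfy the same condition. The generator of $\tilde U$ is then $\sum_{q,i}h_{q,i}(s)$. Each block is self-adjoint, number-conserving, and localized in the slab
\[S_{q,i}(s):=\{x\in Z:(i-1)r_q<x_1-v_0s\le(i+3)r_q\}.\]
Any sum of distinct blocks satisfies the assumptions of Lemma \ref{lemMono} with $k_0=C_0\Xi$.

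\begin{lemma}\label{lemBlock}
Let $G:Z\to[0,1]$, $\beta>0$ and $S=S_{q,i}(s)$. Then
\[\norm{e^{N_G}h_{q,i}(s)e^{-N_G}e^{-\beta N_S}}\le C\big(r_q^{d-\al}\beta^{-1}+\theta_qr_q^{-\al}\beta^{-2}\big).\]
\end{lemma}
\begin{proof}
The operator commutes with $N_S$, so we restrict to $N_S=k$. The conjugation multiplies each hopping coefficient by a factor at most $e$. The hopping coefficients of the bonds of scale $q$ have row sums at most $Cr_q^{d-\al}$. For bonds of smaller scale,
\[|c^q_{xy}(\mathbf n)|\le|\Theta_q(\mathbf n+\mathbf e_x)-\Theta_q(\mathbf n+\mathbf e_y)|\le C\theta_qr_q^{-\al}k.\]
For $d=1$, the density interactions contribute at most $Cr_q^{-\al}k^2$. By Lemma \ref{lemHop}, the norm on this sector is at most $C(r_q^{d-\al}k+\theta_qr_q^{-\al}k^2)e^{-\beta k}$. Now maximize over $k$.
\end{proof}

\subsection{Expansion in records}
This step follows Chen and Lucas \cite{CL}. Expand $\tilde U(\tau)O\tilde U(\tau)^*$ in the Dyson series of the blocks. The series converges absolutely on each sector. A term is specified by labels $(q_1,i_1),\dots,(q_k,i_k)$ and times $s_1<\dots<s_k$. It is obtained by applying to $O$ the commutators $-i[h_{q_j,i_j}(s_j),\cdot\,]$ and the conjugations by the kicks, in chronological order.

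Call an entry $(q,i)$ a \emph{record} if $i>-3$ and $i$ exceeds the indices of all earlier entries of scale $q$. Let $O'$ be the sum of the terms that have fewer than $m_q$ records of scale $q$ for every $q$.

\begin{lemma}
$O'$ is localized in $\{x_1\le L/2\}$.
\end{lemma}
\begin{proof}
Consider a nonzero term. Let $f$ start at $0$, and increase it by $4r_q$ at each record of scale $q$ and by $r_q$ at each kick of scale $q$. We claim that at every time $s$ the operator is localized in $\{x_1\le f+v_0s\}$, and that all entries so far satisfy $(i+3)r_q\le f$.

This holds initially and is preserved by kicks. An entry that is not a record has $i\le-3$, or $i$ is at most an earlier index of its scale. In both cases $(i+3)r_q\le f$. For a record, the slab must meet the current support, since otherwise the commutator vanishes. This forces $(i-1)r_q<f$, so $(i+3)r_q<f+4r_q$. The claim follows. By \eqref{mq}, at the final time $f+v_0\tau\le L/2$.
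\end{proof}

For a set $\cS$ of scales, let $O_\cS$ be the sum of the terms with at least $m_q$ records for every $q\in\cS$. By inclusion-exclusion,
\begin{equation}\label{IE}
\tilde U(\tau)O\tilde U(\tau)^*-O'=\sum_{\cS\ne\emptyset}(-1)^{|\cS|+1}O_\cS.
\end{equation}
Fix $\cS$. For each $q\in\cS$, fix the indices and the times of the first $m_q$ records. We call these records \emph{marked}. Let $i_q(s)$ be the index of the last marked record of scale $q$ up to time $s$, or $-3$ if there is none.

The unmarked entries are subject to just one condition. An entry $(q,i)$ with $q\in\cS$, at a time $s$ before the last marked record of scale $q$, must have $i\le i_q(s)$. Between consecutive marked times, the unmarked entries and the kicks therefore sum to conjugation by a unitary. This unitary is the propagator of a sum of distinct blocks, interspersed with kicks.

Let $m=\sum_{q\in\cS}m_q$. Expanding the marked commutators gives $2^m$ terms, each of the form $\mathcal KO\mathcal K'^*$ up to a phase. Here $\mathcal K$ and $\mathcal K'$ are chronological products of the above unitaries and of marked blocks. Each marked block occurs in exactly one of them.

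\subsection{A weight that follows the records}\label{secFront}
Put
\[\Gamma_q:=C\big(r_q^{d-\al}\beta_q^{-1}+\theta_qr_q^{-\al}\beta_q^{-2}\big).\]

\begin{lemma}\label{lemProd}
Suppose that $\mathcal K$ contains $k_q$ marked blocks of scale $q$. Then $\norm{\mathcal KP}\le\prod_{q\in\cS}e^{m_q}\Gamma_q^{k_q}$. The same holds for $\mathcal K'$.
\end{lemma}
\begin{proof}
Define
\[g(u):=\frac\eta2\int_{-\infty}^u(1+|y|)^{-1-\eta}\,dy,\qquad G_s(x):=\sum_{q\in\cS}\beta_q\,g\Big(\frac{x_1-v_0s}{r_q}-i_q(s)\Big),\qquad F_s:=e^{N_{G_s}}.\]
Then $0\le g\le1$ and $0\le G_s\le\sum_{q\in\cS}\beta_q\le1$. For $r\ge1$ and $u\in\mathbb R$,
\begin{equation}\label{gEst}
\sum_{z\in\Z^d\setminus\{0\}}|z|^{-\al}\,|g(u+z_1/r)-g(u)|\le Cr^{-1}g'(u).
\end{equation}
Indeed, for $|z|\le r(1+|u|)/2$ the increment is at most $Cg'(u)|z|/r$, and $\al>d+1$. The remaining $z$ contribute at most $C(r(1+|u|))^{d-\al}$. This is at most $Cr^{-1}g'(u)$, since $\al-d\ge1+\eta$.

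By \eqref{gEst}, we can fix $C_1$ so that $G_s$ satisfies the inequality of Lemma \ref{lemMono} between marked times. Kicks commute with $F_s$. Hence the unitary $\mathcal U$ between consecutive marked times $s<s'$ satisfies
\[\norm{F_{s'-}\,\mathcal U\,F_{s+}^{-1}}\le1.\]
The same holds on the first and the last time interval.

At the time $s$ of a marked record $(q,i)$, the function $i_q$ jumps to $i$ from a value at most $i-1$. So $G_s$ decreases everywhere. On $S=S_{q,i}(s)$, it decreases by at least
\[\beta_q\min_{-1\le u\le3}\big(g(u+1)-g(u)\big)=:c_1\beta_q.\]
Thus $F_{s+}F_{s-}^{-1}\le e^{-c_1\beta_qN_S}\le1$. If the block does not occur in $\mathcal K$, this jump costs nothing. If it occurs, Lemma \ref{lemBlock} gives $\norm{F_{s+}h_{q,i}(s)F_{s-}^{-1}}\le\Gamma_q$.

Multiplying these bounds, we get $\norm{F_\tau\mathcal KF_0^{-1}}\le\prod_q\Gamma_q^{k_q}$. Finally, $F_\tau\ge1$ and $\norm{F_0P}\le\prod_{q\in\cS}e^{\beta_qN}=\prod_{q\in\cS}e^{m_q}$.
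\end{proof}

\subsection{Completing the proof of Proposition \ref{propHalf}}
A record with a nonzero block has $-2\le i<L/r_q$. So there are at most $(4eL/(r_qm_q))^{m_q}$ choices for the increasing sequence of marked indices of scale $q$. Their ordered times range over a set of volume $\tau^{m_q}/m_q!\le(e\tau/m_q)^{m_q}$. All factors commute with $P$, so Lemma \ref{lemProd} gives
\[\norm{O_\cS P}\le\norm{OP}\prod_{q\in\cS}\varepsilon_q^{m_q},\qquad\varepsilon_q:=\frac{8e^4L\tau\Gamma_q}{r_qm_q^2}.\]
Inserting $\beta_q$, $\theta_q$ and the lower bound on $m_q$ from \eqref{mq}, we find
\begin{align*}
\varepsilon_q&\le C\frac{\tau N}{L^2}r_q^{d+2+3\eta-\al}+C\Big(\frac{\tau N}{L^2}\Big)^2r_q^{4+5\eta-\al}&&(d\ge2),\\
\varepsilon_q&\le C\frac{\tau N^2}{L^3}r_q^{3+4\eta-\al}&&(d=1).
\end{align*}
For $d\ge2$, both powers of $r_q$ are nonpositive, because $\al-5\eta\ge2d\ge\max\{d+2,4\}$. For $d=1$, we have $r_q^{3+4\eta-\al}\le\max\{1,L^{3+\delta-\al}\}$. Thus \eqref{tauCond} with small $c$ gives $\varepsilon_q\le e^{-1}$. By \eqref{IE} and \eqref{mq}, the error is at most $\norm{OP}$ times
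\[\prod_{q=0}^{q_*}(1+e^{-m_q})-1\le e^{-L^{\delta/2}}\]
for large $L$.\qed

\section{Proof of Theorem \ref{thmShell} on Particle-Free Shells}\label{secShell}

We first bound the number of particles that leak into the middle of the shell. We then cut the Hamiltonian there and estimate the \emph{square} of the resulting error. In this way, only the first moment of the leakage is needed.

\subsection{Preliminaries}
Fix $\sigma$ with $d<\sigma<\min\{\al,2(\al-d)\}$, and set
\begin{gather*}
\omega:=\tfrac14(1-2\kappa/v),\qquad\mu:=t\xi^{d-\al},\qquad w:=(1+d_X/\xi)^{-\sigma},\qquad\cN:=1+N_w,\\
D(x):=|d_X(x)-\xi|,\qquad M:=\{x\in\Lam:D(x)\le3\omega\xi\}.
\end{gather*}
We may assume $\norm A=1$ and $0<\mu\le1$, since otherwise \eqref{ball} is trivial. We have $|X_{2\xi}|+\sum_xw(x)\le C\xi^d$ and
\begin{equation}\label{far}
|x-y|^{-\al}\le C\xi^{-\al}w(y)\qquad(x\in X_{2\xi},\ |x-y|\ge\omega\xi).
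\end{equation}

Let $T_\times$ and $V_\times$ be the hopping and the interaction terms between $X_\xi$ and $X_\xi^c$. Put $H':=H-T_\times$ and $H'':=H'-V_\times$, with Heisenberg evolutions $\al'_t$ and $\al''_t$. Both Hamiltonians conserve $N_{X_\xi}$, and $\al_t''(A)=\al_t^{X_\xi}(A)$.

Let $U$ be the propagator of $H$, $H'$ or $H''$. The corresponding \emph{trajectory} of a vector $\psi$ is
\[\psi(s):=U(s,0)\psi\quad(0\le s<t),\qquad\psi(s):=U(2t-s,t)AU(t,0)\psi\quad(t\le s\le2t).\]
Thus $\psi(2t)$ is the evolved observable applied to $\psi$. The operator $A$ commutes with $N_f$ whenever $f$ is constant on $X$. So Lemma \ref{lemTrans} gives
\begin{equation}\label{mom}
\norm{\cN^k\psi(s)}\le C\norm{\cN^k\psi}\qquad(k=\tfrac12,1).
\end{equation}

\begin{lemma}[Leakage]\label{lemLeak}
If $\psi$ satisfies \eqref{shell}, then $\norm{N_M^{1/2}\psi(s)}\le C\mu\norm{\cN^{1/2}\psi}$ for $0\le s\le2t$.
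\end{lemma}
\begin{proof}
Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1-\omega]$ and to $1$ on $[1,\infty)$. Write $\vartheta_x$ and $\vartheta_x'$ for the values of $\vartheta$ and $\vartheta'$ at $(D(x)+\kappa s)/\xi$. Put
\[a:=\log(1/\mu),\qquad f_s(x):=e^{-a\vartheta_x}w(x)^{1/2},\qquad u_{xy}:=|\log f_s(x)-\log f_s(y)|.\]
Since $|f_s(x)^2-f_s(y)^2|=2f_s(x)f_s(y)\sinh u_{xy}$, the Cauchy-Schwarz inequality gives, for $s\ne t$,
\begin{equation}\label{leakDer}
\partial_s\br{\psi(s),N_{f_s^2}\psi(s)}\le2\sum_x\Big(-\frac{a\kappa\vartheta_x'}\xi+\sum_y|J_{xy}|\sinh u_{xy}\Big)f_s(x)^2\norm{a_x\psi(s)}^2.
\end{equation}
We show that the bracket is at most $C/t$. Fix $0<\gamma<\min\{1,\al-d-1\}$ and put $\gamma':=\gamma/(\al-d)$. With $r=|x-y|$,
\[u_{xy}\le a|\vartheta_x-\vartheta_y|+\tfrac\sigma2\log(1+r/\xi)\le C_2(1+a)r/\xi.\]
Choose $c_2\in(0,1)$ with $C_2c_2<\gamma'$. Then $(1+a)^2e^{C_2c_2a}\le C\mu^{-\gamma'}$.

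For $r\le c_2\xi$, Taylor's formula and $\sinh u\le u+u^{1+\gamma}e^u$ give
\[\sinh u_{xy}\le(a\vartheta_x'+\sigma)\,r/\xi+C\mu^{-\gamma'}(r/\xi)^{1+\gamma}.\]
These $y$ contribute at most $a\kappa\vartheta_x'/\xi+C/\xi+C\mu^{-\gamma'}\xi^{-1-\gamma}$ to the sum. The first term cancels in \eqref{leakDer}. The other two are at most $C/t$, because $\mu^{-\gamma'}\xi^{-1-\gamma}=t^{-\gamma'}/\xi$ and $t\le\xi/v$.

For $r>c_2\xi$, we use $\sinh u_{xy}\le\mu^{-1}(1+r/\xi)^{\sigma/2}$. Since $\sigma/2<\al-d$, these $y$ contribute at most $C\mu^{-1}\xi^{d-\al}=C/t$.

Applying $A$ at $s=t$ does not increase $\br{\psi(s),N_{f_s^2}\psi(s)}$. By \eqref{shell}, its initial value is $\mu^2\br{\psi,N_w\psi}$. By Gronwall's inequality, it stays below a constant times this value. Finally, for $x\in M$ we have $(D(x)+\kappa s)/\xi\le3\omega+2\kappa/v=1-\omega$. Hence $f_s(x)^2=w(x)\ge3^{-\sigma}$ on $M$.
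\end{proof}

\subsection{Key estimate}

\begin{proposition}\label{propCut}
If $\psi$ satisfies \eqref{shell}, then
\begin{align}
\norm{(\al_t(A)-\al_t'(A))\psi}&\le C\mu\norm{(1+N_X)^{1/2}\cN^{1/2}\psi},\label{cutT}\\
\norm{(\al_t'(A)-\al_t''(A))\psi}&\le C\mu\norm{\cN^{1/2}\psi}+Ct\xi^{-\al}\norm{N_X\cN\psi}.\label{cutV}
\end{align}
\end{proposition}
\begin{proof}
Let $\psi(s)$ and $\phi(s)$ be the trajectories of $\psi$ for the pair $(H,H')$ or the pair $(H',H'')$. Let $I=T_\times$ or $I=V_\times$ accordingly, and let $T$ be the hopping part of the first Hamiltonian of the pair. Put $\Delta(s):=\psi(s)-\phi(s)$ and
\[\chi:=\min\Big\{1,\Big(\frac D{\omega\xi}-1\Big)_+\Big\},\qquad\Omega:=\prod_x\chi(x)^{n_x},\qquad E(s):=\br{\Delta(s),\Omega\Delta(s)},\]
with $0^0=1$. Then $0\le\Omega\le1$, $1-\Omega\le N_M$ and $[A,\Omega]=0$. So $E(0)=0$, and $E$ does not increase at $s=t$. At other times,
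\begin{equation}\label{energy}
E'\le|\br{\Delta,[T,\Omega]\Delta}|+2E^{1/2}\norm{\Omega^{1/2}I\phi}.
\end{equation}

Step 1. We have $[a_x^*a_y,\Omega]=(\chi(y)-\chi(x))a_x^*\Omega a_y$. If $x,y\in M$, we use $|\chi(x)-\chi(y)|\le|x-y|/(\omega\xi)$. In every other nonzero term, one site has $D<2\omega\xi$ and the other has $D>3\omega\xi$, so \eqref{far} applies. The Cauchy-Schwarz inequality, Lemma \ref{lemLeak} and \eqref{mom} give
\[|\br{\Delta,[T,\Omega]\Delta}|\le C\xi^{-1}\norm{N_M^{1/2}\Delta}^2+C\xi^{d-\al}\norm{N_M^{1/2}\Delta}\norm{\cN^{1/2}\Delta}\le Ct^{-1}\mu^2\norm{\cN^{1/2}\psi}^2.\]
Integrate \eqref{energy} and solve the resulting quadratic inequality for $\sup_sE^{1/2}$. Since $\norm\Delta^2\le E+\norm{N_M^{1/2}\Delta}^2$, we obtain
\begin{equation}\label{afterEnergy}
\norm{\Delta(2t)}\le C\mu\norm{\cN^{1/2}\psi}+Ct\sup_s\norm{\Omega^{1/2}I\phi(s)}.
\end{equation}

Step 2. A bond between $X_\xi$ and $X_\xi^c$ of length at most $\omega\xi$ has $\chi=0$ at both ends. Since $\Omega^{1/2}a_x^*=0$ when $\chi(x)=0$, such bonds drop out of $\Omega^{1/2}I$. The remaining bonds satisfy \eqref{far}. Applying Lemma \ref{lemHop} to the inward and the outward hopping separately, we get
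\[\norm{\Omega^{1/2}T_\times\phi}\le C\xi^{d-\al}\norm{(1+N_{X_\xi})^{1/2}\cN^{1/2}\phi},\qquad\norm{\Omega^{1/2}V_\times\phi}\le C\xi^{-\al}\norm{N_{X_\xi}\cN\phi}.\]
The map $\psi\mapsto\phi(s)$ commutes with $N_{X_\xi}$, and $N_{X_\xi}=N_X$ on vectors satisfying \eqref{shell}. Now \eqref{mom} and \eqref{afterEnergy} give both claims.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thmShell}}
By \eqref{D} with $p=2$, we have $\norm{N_X\psi_0}\le\lambda|X|$ and $\norm{\cN\psi_0}\le C\xi^d$. For $\psi=\psi_0$, the right side of \eqref{cutT} is therefore at most $C\mu|X|^{1/2}\xi^{d/2}$.

Let $\psi^{(k)}$ be the component of $\psi_0$ with $N_{X_\xi}=k$. Both $B$ and $\al_t'(A)-\al_t''(A)$ commute with $N_{X_\xi}$. By \eqref{cutV} and the Cauchy-Schwarz inequality,
\begin{align*}
|\br{B(\al_t'(A)-\al_t''(A))}_0|&\le C\norm B\sum_k\norm{\psi^{(k)}}\big(\mu\norm{\cN^{1/2}\psi^{(k)}}+t\xi^{-\al}k\norm{\cN\psi^{(k)}}\big)\\
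&\le C\norm B\big(\mu\norm{\cN^{1/2}\psi_0}+t\xi^{-\al}\norm{N_X\psi_0}\norm{\cN\psi_0}\big)\le C\norm B\mu\,(\xi^{d/2}+|X|).
\end{align*}
Since $1\le|X|\le C\xi^d$, this proves \eqref{ball}.\qed

\section{Proof of Theorem \ref{thmOpt} on Optimality}\label{secOpt}

Let $B$ be a self-adjoint unitary and $\psi$ a unit vector. For $\psi_0:=e^{i\pi B/4}\psi=(\psi+iB\psi)/\sqrt2$, a direct computation gives
\[\br{[O,B]}_0=i\big(\br{\psi,O\psi}-\br{B\psi,OB\psi}\big).\]
The state $\psi_0$ inherits \eqref{shell} from $\psi$ and $B\psi$, and it inherits \eqref{D} up to a factor $2$. It thus suffices to show that $\al_t(A)$ distinguishes $\psi$ from $B\psi$.

\subsection{Proof of (i)}
We follow \cite{Tran2}. For $x\in2\Z^d$, place one boson on the pair $\{x,x+e_1\}$. Regard the pair as a qubit, in state $|1\rangle$ when the boson is at $x$. Hopping within the pair, with real or imaginary amplitude, implements any one-qubit gate up to a phase in time $O(1)$. The operator $n_xn_y$ acts as $|11\rangle\langle11|$.

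For a cube of $r^d$ qubits we construct an \emph{encoder}, which runs in time $t(r)$ and maps
\[(c_0|0\rangle+c_1|1\rangle)|0\cdots0\rangle\mapsto c_0|0\cdots0\rangle+c_1|1\cdots1\rangle.\]
The first qubit is a fixed corner, and $t(1)=0$. Divide a cube of side $mr$ into $m^d$ subcubes and proceed as follows.
\begin{enumerate}
\item Apply a Hadamard gate to the corner of each subcube except the first. Then encode all subcubes.
\item Couple each qubit of the first subcube to each qubit of the others with $V_{xy}=c(mr)^{-\al}$, for a time $\pi(mr)^\al/(cr^{2d})$. If the first subcube is in state $|1\cdots1\rangle$, this flips the relative sign in each of the others.
\item Decode the other subcubes, apply Hadamard gates to their corners, and encode them again.
\end{enumerate}
This is an encoder for the large cube, so $t(mr)\le3t(r)+C_mr^\gamma$. If $m^\gamma\ge6$, then $t(r)\le Cr^\gamma$ for $r=m^k$.

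Take the smallest such $r$ with $r>R$, and place the corner opposite to the input at the origin. Let $\psi=|0\cdots0\rangle$, let $B$ exchange the two sites of the input qubit, and let $A=\one(n_0=1)$. The two expectations are $0$ and $1$.\qed

\subsection{Proof of (ii)}
We follow the idea of \cite{KVS}. Let two neighbors $x,y$ hold $k\ge1$ and $m$ particles. Switch on unit hopping between them, together with
\[W_x(n)=g(n-k)(n-k+1),\qquad W_y(n)=g(n-m)(n-m-1).\]
Both polynomials are nonnegative on the integers. As $g\to\infty$, the evolution of a vector in the kernel of $W_x+W_y$ converges to its evolution under the hopping compressed to that kernel. In this limit, $|k,m\rangle$ becomes $|k-1,m+1\rangle$, up to a phase, in time $\pi/(2\sqrt{k(m+1)})$. The state $|k-1,m\rangle$ is stationary. Repeating the operation empties $x$ into $y$ in time at most
\[\frac\pi2\sum_{j=0}^{k-1}\big((k-j)(j+1)\big)^{-1/2}\le C.\]

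Let $L=\lceil R^{1/d}\rceil$. Let $\psi$ have one particle on each site of $\{0,\dots,R\}\times\{0,\dots,L-1\}^{d-1}$, and an extra particle at $(R+1)e_1$. Let $B$ exchange the sites $(R+1)e_1$ and $(R+2)e_1$. Sweeping along the transverse directions, on disjoint bonds in parallel, collects $n=L^{d-1}$ particles on each site of the axis in time $CL$.

Now pass the extra particle along the axis to the origin. The first step uses $(k,m)=(1,n)$, and the others use $(k,m)=(n+1,n)$. For $B\psi$, these steps move nothing. The total time is at most $C(L+R/n)\le CR^{1/d}$. With $A=\one(n_0=n+1)$, the two expectations tend to $1$ and $0$ as $g\to\infty$. A large finite $g$ therefore suffices.\qed

\subsection{Proof of (iii)}
We construct a one-particle Hamiltonian that guides a mode spread over $\xi^d$ sites to the origin in time $O(\xi)$. We then feed this mode from a distant condensate.

Step 1. Let $L\in[\xi-2,\xi]$ be odd. Put $t=c_1L$, with a small constant $c_1\le1/(2v)$. On $\ell^2(\{0,\dots,L\})$, let $h$ be the symmetric nearest-neighbor matrix with zero diagonal, $h_{01}=L^{-1/2}$ and $h_{j,j+1}=1$ for $j\ge1$. Define
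\[u_j:=(-1)^{(j-1)/2}L^{-1/2}\quad(j\text{ odd}),\qquad z_0:=1,\qquad z_j:=(-1)^{j/2}L^{-1/2}(1-j/t)_+\quad(j\ge2\text{ even}),\]
with all other entries zero. Then
\[hu=L^{-1}\delta_0,\qquad\norm{z-\delta_0}\le(t/L)^{1/2},\qquad\norm{hz}\le C(Lt)^{-1/2}.\]
For $0\le s\le t$ and small $c_1$, it follows that $\norm{(e^{-ish}-1)\delta_0}\le2\norm{z-\delta_0}+s\norm{hz}\le1/2$. The amplitude $\varphi(s):=\br{\delta_0,e^{-ish}\delta_0}$ is real because $h$ is real and bipartite. Hence
\[\tfrac12\le\varphi(s)\le1,\qquad\br{\delta_0,e^{-ish}u}=-iL^{-1}\int_0^s\varphi.\]

Step 2. Let $Q=\{0,\dots,L\}^d$ and $Q'=Q+2\xi e_1$. Let $J_0$ act on $\ell^2(Q)$ as the sum of $d$ copies of $h$, one for each coordinate, and as zero elsewhere. Let $f=u^{\otimes d}$, let $f'$ be the normalized indicator function of $Q'$, and put
\[J:=J_0+\nu\big(|f\rangle\langle f'|+|f'\rangle\langle f|\big),\qquad\nu:=L^{d-\al}.\]
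The new entries are at most $L^{-\al}$, so $J$ is admissible. Since $\al>d+1$, we have $\nu t\to0$ as $\xi\to\infty$. As $J_0f'=0$, Duhamel's formula gives
\begin{align*}
p_0&:=\br{\delta_0,e^{-itJ}\delta_0}=\varphi(t)^d+O(\nu t),\\
p_1&:=i^{d+1}\br{\delta_0,e^{-itJ}f'}=\nu\int_0^t\Big(L^{-1}\int_0^s\varphi\Big)^dds+O(\nu^2t^2).
\end{align*}
For large $\xi$, therefore, $|p_1|\le C\nu t$ and $\operatorname{Re}(\bar p_0p_1)\ge c\nu t$.

Step 3. Let $N:=\min\{L^d,\lfloor(\nu t)^{-2}\rfloor\}$. Let $\psi_\pm$ be the state with $N$ particles in the mode $(\delta_0\pm i^{d+1}\sqrt Nf')/\sqrt{N+1}$. Both states satisfy \eqref{shell}. Each $n_x$ is binomially distributed with mean at most $1$, so \eqref{D} holds for every $p$.

The operator $B=(-1)^{N_{Q'}}$ maps $\psi_+$ to $\psi_-$. For $A=\one(n_0=0)$,
\[\br{\psi_\pm,\al_t(A)\psi_\pm}=\Big(1-\frac{y_\pm}{N+1}\Big)^N,\qquad y_\pm:=|p_0\pm\sqrt Np_1|^2\le C.\]
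Since $N\to\infty$, these expectations differ by at least
\[c(y_+-y_-)\ge c\sqrt N\nu t\ge c\min\{1,\xi^{3d/2+1-\al}\}.\]
This completes the proof.\qed

\appendix
\section{Proofs of the Basic Lemmas}

\subsection{Proof of Lemma \ref{lemHop}}
We may assume $f\ne0$. The operator $F:=(N_f+\norm f_\infty)^{1/2}$ commutes with each $k_{xy}$. By the Cauchy-Schwarz inequality,
\[|\br{\varphi,T\phi}|^2\le\sum_xf(x)\norm{F^{-1}a_x\varphi}^2\sum_yg(y)\norm{Fa_y\phi}^2.\]
Since $N_fa_x=a_x(N_f-f(x))$, the first sum is at most $\norm\varphi^2$ and the second is at most $\br{\phi,F^2N_g\phi}$.\qed

\subsection{Proof of Lemma \ref{lemMono}}
Conjugation by $e^{N_G}$ multiplies $k_{xy}$ by $e^{G(x)-G(y)}$. The anti-self-adjoint part of the conjugated generator thus has coefficients $k_{xy}\sinh(G(x)-G(y))$. Let $\phi_s$ solve the Schr\"odinger equation, and put $\tilde\phi_s:=e^{N_{G_s}}\phi_s$. Then
\[\tfrac12\partial_s\norm{\tilde\phi_s}^2\le\sum_x\Big(\partial_sG_s(x)+k_0\sum_{y\ne x}|x-y|^{-\al}\sinh|G_s(x)-G_s(y)|\Big)\norm{a_x\tilde\phi_s}^2.\]
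This is nonpositive, because $\sinh u\le2u$ on $[0,1]$.\qed

\subsection{Proof of Lemma \ref{lemTrans}}
We claim that $\sum_{y\ne x}|x-y|^{-\al}|w(x)-w(y)|\le C\ell^{-1}w(x)$. Let $\rho:=\ell+d_Z(x)$. For $|x-y|\le\rho/2$, use $|w(x)-w(y)|\le Cw(x)|x-y|/\ell$. The other $y$ contribute at most
\[Cw(x)\rho^{d-\al}+C\rho^{-\al}\ell^d\le C\ell^{d-\al}w(x).\]
This proves the claim. Lemma \ref{lemMono} with $G_s=e^{-Cs/\ell}w$ now gives the first bound.

Let $P_j:=\one(2^j\le1+N_w<2^{j+1})$. The first bound gives $\norm{P_iUP_j}\le\min\{1,e^{2^{j+1}-c(2^i-1)}\}$. So the matrix $2^{k(i-j)}\norm{P_iUP_j}$ has bounded row and column sums. Schur's test gives the second bound.\qed

\subsection{Proof of Lemma \ref{lemWH}}
In this proof, $a_x$ and $n_x$ stand for $U(s,0)^*a_xU(s,0)$ and $U(s,0)^*n_xU(s,0)$. The quantity to be bounded is the final value of
\[F_x(s):=\norm{[a_x,O]P}+\norm{[n_x,O]P}\le4N\norm{OP}.\]
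Put $\Phi_x:=J_{xx}+\sum_{y\in Z}V_{xy}n_y$. The Heisenberg equations give
\begin{align*}
i\partial_s[a_x,O]&=\Phi_x[a_x,O]+\sum_{y\ne x}J_{xy}[a_y,O]+\sum_yV_{xy}[n_y,O]a_x,\\
i\partial_s[n_x,O]&=\sum_{y\ne x}[J_{xy}a_x^*a_y-J_{yx}a_y^*a_x,O].
\end{align*}
Since $\Phi_x$ is self-adjoint, a unitary integrating factor removes the first term. We also have $\norm{a_xP}=\norm{Pa_x^*}\le\sqrt N$ and $\norm{P[a_x^*,O]}=\norm{[a_x,O]P}$. For $x\notin S$, it follows that
\[F_x(s)\le C\sqrt N\int_0^s\max_{|y-x|\le r}F_y(u)\,du.\]
Now iterate $m$ times.\qed

\subsection{Proof of Lemma \ref{lemLR}}
Let $Y'$ be generated by the terms with $Z_j\subset S_{mD}$. Put $O_s:=Y'(\tau,s)^*OY'(\tau,s)$ and $O':=O_0$. Let $F_j\le2\norm O$ be the supremum of $\norm{[B,O_s]}$ over $s$ and over $B\in\cB_{Z_j}$ with $\norm B\le1$.

In the equation for $[B,O_s]$, the terms disjoint from $Z_j$ generate a unitary conjugation. Hence $F_j\le2g\tau\sum_{i:Z_i\cap Z_j\ne\emptyset}F_i$ whenever $Z_j\cap S=\emptyset$. An omitted term lies at distance greater than $(m-1)D$ from $S$. For such a term, $m$ iterations give $F_j\le2(2g\tau\Delta)^m\norm O$. By Duhamel's formula, $\norm{Y^*OY-O'}\le g\tau\sum_jF_j$, where the sum runs over the omitted terms.\qed

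\end{document}
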